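# The exact compatibility condition for the Cahn–Hilliard equation with dynamic boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Gilardi and Sprekels proved that the Cahn–Hilliard equation with a dynamic boundary condition has strong solutions when the boundary potential dominates the bulk potential. For the viscous equation we determine exactly which pairs of potentials give weak solutions for all data, and exactly which give strong solutions for all data. Both conditions are also sufficient without viscosity. In particular, linear domination can be replaced by domination with the optimal exponent $4/3$, and a logarithmic bulk potential needs no growth comparison at all.

## 1. The problem and previous results

Let $\Omega\subset\mathbb R^3$ be bounded, smooth and connected, with boundary $\Gamma$. Put $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$, and write $y_\Gamma$ for the trace of $y$. We study
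$$
\begin{aligned}
&\partial_ty=\Delta w,\qquad w=\tau\partial_ty-\Delta y+\xi+\lambda\pi(y)-g,\qquad \xi\in\beta(y)&&\text{in }Q,\\
&\partial_nw=0,\qquad \partial_ty_\Gamma+\partial_ny-\Delta_\Gamma y_\Gamma+\xi_\Gamma+\lambda_\Gamma\pi_\Gamma(y_\Gamma)=g_\Gamma,\qquad \xi_\Gamma\in\beta_\Gamma(y_\Gamma)&&\text{on }\Sigma,
\end{aligned}\tag{1}
$$
with $y(0)=y_0$.

As in [5], $\tau\ge0$, the functions $\pi,\pi_\Gamma$ are Lipschitz, and $\lambda,\lambda_\Gamma$ are bounded, with $\lambda\in L^\infty(0,T;W^{1,3}(\Omega))$ if $\tau=0$. The graphs $\beta=\partial B$ and $\beta_\Gamma=\partial B_\Gamma$ come from convex lower semicontinuous functions $B,B_\Gamma:\mathbb R\to[0,\infty]$ vanishing at $0$. Their minimal sections are $\beta^\circ,\beta_\Gamma^\circ$. We assume
$$0\in J:=\operatorname{int}\big(D(\beta)\cap D(\beta_\Gamma)\big).$$
If $J\neq\emptyset$, this is only a normalization: translate $y$ and subtract supporting affine functions from $B,B_\Gamma$.

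Let $\mathcal V=\{v\in H^1(\Omega):v_\Gamma\in H^1(\Gamma)\}$ and $\mathfrak a(u,v)=\int_\Omega\nabla u\cdot\nabla v+\int_\Gamma\nabla_\Gamma u\cdot\nabla_\Gamma v$. The data are *admissible* if:

- $g\in L^2(Q)$ and $g_\Gamma\in L^2(\Sigma)$, with $g\in H^1(0,T;L^2(\Omega))$ if $\tau=0$;
- $y_0\in\mathcal V$, $B(y_0)\in L^1(\Omega)$, $B_\Gamma(y_0)\in L^1(\Gamma)$, and the mean $m_0$ of $y_0$ lies in $J$.

A *weak solution* is a quadruple $(y,w,\xi,\xi_\Gamma)$ with
$$
\begin{gathered}
y\in H^1(0,T;H^1(\Omega)^*)\cap L^\infty(0,T;\mathcal V),\qquad \tau\partial_ty\in L^2(Q),\qquad w\in L^2(0,T;H^1(\Omega)),\\
y_\Gamma\in H^1(0,T;L^2(\Gamma))\cap L^2(0,T;H^2(\Gamma)),\qquad \xi\in L^2(0,T;L^1(\Omega)),\qquad\xi_\Gamma\in L^2(\Sigma).
\end{gathered}
$$
It must satisfy the initial condition and the two inclusions a.e. For a.e. $t$ it must also satisfy $\langle\partial_ty,v\rangle+\int_\Omega\nabla w\cdot\nabla v=0$ for all $v\in H^1(\Omega)$, and
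$$\mathfrak a(y,v)+\int_\Omega\xi v+\int_\Gamma\xi_\Gamma v=\int_\Omega fv+\int_\Gamma f_\Gamma v\qquad\text{for all }v\in\mathcal V\cap L^\infty(\Omega),\tag{2}$$
where $f=w+g-\lambda\pi(y)-\tau\partial_ty$ and $f_\Gamma=g_\Gamma-\lambda_\Gamma\pi_\Gamma(y_\Gamma)-\partial_ty_\Gamma$.

A weak solution is *strong* if $\xi\in L^2(Q)$. By elliptic regularity this is equivalent to $y\in L^2(0,T;H^2(\Omega))$. Strong solutions are exactly the solutions considered in [5].

**Theorem** (Colli–Gilardi–Sprekels [5, Theorem 2.3]). *A strong solution exists for all admissible data if*
$$D(\beta_\Gamma)\subset D(\beta)\quad\text{and}\quad|\beta^\circ|\le C(1+|\beta^\circ_\Gamma|)\ \text{ on }D(\beta_\Gamma).\tag{D}$$

Condition (D) originates with Calatroni and Colli [2]. It has remained the usual hypothesis for general graphs; see [3] and the survey [10]. The best results I know outside (D) are the following.

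- Gilardi, Miranville and Schimperna [6] treat a dominating singular bulk potential under sign conditions. They also treat everywhere defined potentials under growth conditions.
- Miranville and Zelik [7] treat a class of smooth $\beta$ on $(-1,1)$, singular at $\pm1$, with a regular boundary nonlinearity. They solve a variational inequality and prove $H^2(\Gamma)$, tangential $H^2$ and $W^{2,1}(\Omega)$ estimates. They show that the boundary condition can fail for the logarithmic potential, and that it holds under a sign condition or if $B(\pm1)=\infty$.
- Colli, Fukao and Lam [4] replace the trace coupling by a third-type transmission condition. They obtain $H^2$ solutions of that problem when $D(\beta_\Gamma)\subset D(\beta)$ and $B(r)\le C(1+r^2+B_\Gamma(r))$, and they study its limit towards (1).

## 2. New results

Let $\tilde\beta_\Gamma=\beta_\Gamma+\partial I_{\overline{D(\beta)}}$, where $I$ is the indicator function. A *relaxed solution* is a weak solution with $\beta_\Gamma$ replaced by $\tilde\beta_\Gamma$. Every weak solution is a relaxed solution, since its trace lies in $\overline{D(\beta)}$. Consider the condition
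$$B(r^*)=\infty\ \text{ for every endpoint }r^*\text{ of }D(\beta)\text{ lying in }\operatorname{int}D(\beta_\Gamma).\tag{W}$$
It holds vacuously if $D(\beta_\Gamma)\subset\overline{D(\beta)}$.

**Theorem 1.**

(i) *For arbitrary $\beta,\beta_\Gamma$, all $\tau\ge0$ and all admissible data, there is a relaxed solution. The components $y,\xi_\Gamma$ are unique, and $w,\xi$ are unique up to adding a common function of time. Moreover $y\in L^2(0,T;W^{2,1}(\Omega))$, $\partial_ny\in L^2(\Sigma)$, and the dynamic boundary equation holds a.e.*

(ii) *If (W) holds, this is a weak solution of (1).*

(iii) *If (W) fails and $\tau>0$, some admissible data admit no weak solution.*

For $0\le\rho\le r$ define
$$\Phi(\rho,r)=\int_\rho^r\frac{\beta^\circ(k)^2\,dk}{\sqrt{B(k)-B(\rho)}},\qquad \Psi(\rho)=\int_0^\rho\frac{\beta^\circ(k)^{3/2}\,dk}{\sqrt{\rho-k}},$$
with $0/0=0$. Put $G=1+B+|\beta_\Gamma^\circ|^2$, with $G=\infty$ outside $D(\beta_\Gamma)$. For $K\ge1$ let
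$$G_K(r)=\inf\Big\{\sum_{i=0}^N2^iG(\sigma_i):\ N\ge0,\ \ r=\sigma_0\ge\dots\ge\sigma_N=0,\ \ \sum_{i<N}(\sigma_i-\sigma_{i+1})^2\le\frac1K\Big\}.$$
We say that **(S)** holds if, for some $K\geq 1$,
$$\Phi(\rho,r)\le K\big(\Psi(\rho)+G_K(r)\big)\qquad\text{whenever }0\le\rho\le r,\ r\in J,\tag{3}$$
and the same is true for the reflected potentials $B(-\,\cdot),B_\Gamma(-\,\cdot)$. If $J$ is bounded, one may replace $G_K$ by $G$, by (4) below.

**Theorem 2.**

(i) *If (S) holds, every relaxed solution has $\xi\in L^2(Q)$ and $y\in L^2(0,T;H^2(\Omega))$. If (S) fails and $\tau>0$, this is false for some admissible data with $y_0=0$.*

(ii) *For $\tau>0$, problem (1) has a strong solution for all admissible data if and only if*
$$D(\beta_\Gamma)\subset\overline{D(\beta)}\quad\text{and (S) holds.}$$
*These conditions are also sufficient for $\tau=0$.*

I do not claim necessity for $\tau=0$.

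**Corollary 3.**

(a) *(S) holds if $|\beta^\circ(r)|\le C\big(|\beta_\Gamma^\circ(r)|^{4/3}+e^{Cr^2}\big)$ for a.e. $r\in J$. The exponent $4/3$ cannot be increased.*

(b) *(S) holds if $J$ is bounded and $\beta^\circ\in L^p(J)$ for some $p>3$.*

(c) *Let $J=(-1,1)$, $p>0$ and $q\ge0$. Suppose $|\beta^\circ(r)|\asymp(1-|r|)^{-p}$ and $1+|\beta^\circ_\Gamma(r)|\asymp(1-|r|)^{-q}$ as $|r|\to1$. Then (S) holds if and only if*
$$p<\tfrac12\qquad\text{or}\qquad q\ge\tfrac{3p-1}4.$$

By (a), Theorem 2 contains the theorem of [5]. In case (c), condition (D) requires $q\ge p$. By (b), a logarithmic bulk potential gives strong solutions with every boundary graph whose domain lies in $[-1,1]$, including the double obstacle. With a regular boundary potential, as in [7], the relaxed solution still lies in $L^2(0,T;H^2(\Omega))$.

**Tools.** The proofs use Rellich's identity, the Modica–Mortola inequality, Maz'ya's truncation argument and Moser-type cutoffs. Tangential regularity for this problem is due to [7] in its setting; we prove a version uniform in the potentials by an energy comparison in the style of Savaré [8]. The energy and uniqueness estimates follow [5, 6].

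## 3. Preliminaries

Unlabelled norms are $L^2$ norms.

**The collar.** Fix a small $\delta\in(0,1]$ and use coordinates $x=x'-s\,n(x')$ near $\Gamma$. This identifies a space-time collar with $\Sigma\times(0,\delta)$, with Jacobian bounded above and below. There $\Delta=\partial_s^2+\kappa\partial_s+\Delta_s$, where $\kappa$ is smooth and $\Delta_s$ is the Laplace–Beltrami operator of the parallel surface. At $s=0$ we have $\partial_n=-\partial_s$.

**The function $G_K$.** It is nondecreasing in $K$, and also in $r$ (truncate the chain). Furthermore,
$$2^{K(r-k)^2-1}G(k)\le G_K(r)\le2^{Kr^2+2}G(r)\qquad(0\le k\le r).\tag{4}$$
For the upper bound take $\lceil Kr^2\rceil$ equal steps. For the lower bound let $i$ be the last index with $\sigma_i\ge k$; Cauchy–Schwarz gives $(r-k)^2\le(i+1)/K$.

**Yosida approximations.** Let $\beta_\varepsilon=B_\varepsilon'$ be the Yosida approximation of $\beta$. Recall from [1] that $\beta_\varepsilon(r)$ is the unique $m$ with $m\in\beta(r-\varepsilon m)$. As $\varepsilon\downarrow0$, we have $B_\varepsilon\uparrow B$, and $|\beta_\varepsilon|\uparrow|\beta^\circ|$ on $D(\beta)$. Convexity gives
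$$\beta_\varepsilon(r)(r-k)\ge-B(k).\tag{5}$$

For $0\le\rho\in J$ and $x>0$ put $m_\rho(x)=\beta_{x^2}(\rho)$. This is nonincreasing in $x$, takes values in $[0,\beta^\circ(\rho)]$, and satisfies
$$\int_0^\infty m_\rho(x)^2\,dx=\tfrac23\Psi(\rho).\tag{6}$$
Indeed, for $m>0$ let $k(m)=\sup\{k\in[0,\rho]:\beta^\circ(k)\le m\}$. Then $m_\rho(x)>m$ exactly when $x^2m<\rho-k(m)$. So the integral equals
$$\int_0^\infty2\sqrt{m(\rho-k(m))}\,dm=\int_0^\infty\sqrt m\int_{k(m)}^\rho\frac{dk}{\sqrt{\rho-k}}\,dm,$$
and Fubini's theorem gives (6).

**Two profiles.** For $\sigma\ge0$ with $B(\sigma)<\infty$, let $U_\sigma$ solve
$$U'=-\sqrt{1+2B(U^+)},\qquad U(0)=\sigma.$$
Then $U_\sigma''=\beta^\circ(U_\sigma^+)$ a.e., and $U_0(s)=-s$. For $\sigma\ge\sigma'$ the difference $U_\sigma-U_{\sigma'}$ is nonnegative and nonincreasing, hence at most $\sigma-\sigma'$.

For $0\le\rho<r\in J$ and $\epsilon\in(0,1]$, let $Y$ solve
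$$Y'=-\sqrt{\epsilon^2+2(B(Y)-B(\rho))},\qquad Y(0)=r,$$
up to the point $s_*$ where $Y=\rho$. Then $Y''=\beta^\circ(Y)$ is nonincreasing. Taylor's formula at $s$ and a change of variables give
$$r-Y(s)\ge\frac{s^2}2\beta^\circ(Y(s)),\qquad\int_0^{s_*}\beta^\circ(Y)^2\,ds\ \uparrow\ \frac{\Phi(\rho,r)}{\sqrt2}\quad\text{as }\epsilon\downarrow0.\tag{7}$$
The first inequality implies $\beta^\circ(Y(s))\le\beta_{s^2/2}(r)$. Hence, by (6),
$$\Phi(\rho,r)\le\tfrac43\Psi(r)<\infty.\tag{8}$$

## 4. Elliptic estimates independent of the potentials

**Lemma 4.** *Let $b,b_\Gamma$ be nondecreasing Lipschitz functions vanishing at $0$, with primitives $P,P_\Gamma$ vanishing at $0$. Let $u\in H^2(\Omega)$, with $u_\Gamma\in H^2(\Gamma)$, solve*
$$-\Delta u+b(u)=f\ \text{ in }\Omega,\qquad\partial_nu-\Delta_\Gamma u+b_\Gamma(u)=f_\Gamma\ \text{ on }\Gamma.\tag{9}$$
*Put $E(u)=\frac12\mathfrak a(u,u)+\int_\Omega P(u)+\int_\Gamma P_\Gamma(u)$ and $M^2=E(u)+\|f\|^2+\|f_\Gamma\|^2$. Then*
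$$\int_\Gamma\big(P(u)+|\partial_nu|^2+|\Delta_\Gamma u|^2+b_\Gamma(u)^2\big)\le CM^2,\qquad\|\nabla(Xu)\|\le C_XM$$
*for every smooth vector field $X$ on $\overline\Omega$ tangent to $\Gamma$. The constants do not depend on $b,b_\Gamma$.*

*Proof.* Let $\gamma(r)=\operatorname{sign}(r)\sqrt{2P(r)}$. It is nondecreasing and satisfies $\gamma\gamma'=b$. It is Lipschitz because $b^2\le2\operatorname{Lip}(b)P$. Also
$$\gamma'(u)|\nabla u|^2+b(u)\gamma(u)\ge2|b(u)||\nabla u|=2|\nabla P(u)|.$$
Test (9) with $\gamma(u)$ and discard the nonnegative boundary terms:
$$\int_\Omega|\nabla P(u)|\le CM^2+CM\Big(\int_\Gamma P(u)\Big)^{1/2}.$$
The trace inequality $W^{1,1}(\Omega)\to L^1(\Gamma)$ now gives $\int_\Gamma P(u)\le CM^2$.

Next multiply the bulk equation by $\tilde n\cdot\nabla u$, where $\tilde n$ is a smooth extension of $n$. Integration by parts gives
$$\frac12\int_\Gamma|\partial_nu|^2=\int_\Gamma\Big(\frac12|\nabla_\Gamma u|^2+P(u)\Big)+\int_\Omega\Big(\nabla u\cdot D\tilde n\nabla u-\Big(\frac12|\nabla u|^2+P(u)\Big)\operatorname{div}\tilde n-f\,\tilde n\cdot\nabla u\Big).$$
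The right side is at most $CM^2$. So $\|-\Delta_\Gamma u+b_\Gamma(u)\|\le CM$. The two summands have nonnegative scalar product, so each is bounded by $CM$.

Finally let $\theta_h$ be the flow of $X$, let $u_h=u\circ\theta_h$, and put $\ell(v)=\int_\Omega fv+\int_\Gamma f_\Gamma v$. By (9) and convexity,
$$\tfrac12\mathfrak a(u_h-u,u_h-u)\le E(u_h)-E(u)-\ell(u_h-u).$$
After changing variables in $\Omega$ and on $\Gamma$, $E(u_h)$ depends on $h$ only through smooth coefficients determined by the flow. Hence $|E(u_h)+E(u_{-h})-2E(u)|\le C_Xh^2E(u)$. Add the inequalities for $\pm h$, divide by $h^2$ and let $h\to0$:
$$\mathfrak a(Xu,Xu)\le C_XE(u)+|\ell(X^2u)|\le C_XM^2+C_XM\,\mathfrak a(Xu,Xu)^{1/2}.$$
This proves the last estimate. ∎

For $\varepsilon\in(0,1)$ let $\beta_{\Gamma,\varepsilon}$ be the Yosida approximation of $\beta_\Gamma$ *plus* $\varepsilon\,\mathrm{id}$. Let $E_\varepsilon$ be the energy of the pair $(\beta_\varepsilon,\beta_{\Gamma,\varepsilon})$.

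**Proposition 5.** *Suppose that for a.e. $t$, $u_\varepsilon(t)$ is as in Lemma 4 for this pair, with right sides $(f_\varepsilon,f_{\Gamma,\varepsilon})\rightharpoonup(f,f_\Gamma)$ in $L^2(Q)\times L^2(\Sigma)$. Suppose also that $E_\varepsilon(u_\varepsilon)$ is bounded in $L^\infty(0,T)$ and that $(u_\varepsilon,u_{\varepsilon,\Gamma})\to(u,u_\Gamma)$ in $L^2(Q)\times L^2(\Sigma)$. Then there are $\xi\in\beta(u)$ and $\xi_\Gamma\in\tilde\beta_\Gamma(u_\Gamma)$ with*
$$-\Delta u+\xi=f,\qquad\partial_nu-\Delta_\Gamma u_\Gamma+\xi_\Gamma=f_\Gamma,$$
*both a.e. and in the sense of (2). Moreover:*

1. *$u\in L^2(0,T;W^{2,1}(\Omega))$, $\xi\in L^2(0,T;L^1(\Omega))$ and $u_\Gamma\in L^2(0,T;H^2(\Gamma))$;*
2. *$\partial_nu,\xi_\Gamma\in L^2(\Sigma)$ and $G(u_\Gamma)\in L^1(\Sigma)$;*
3. *$\xi,D^2u\in L^2(\Omega'\times(0,T))$ for every $\Omega'\Subset\Omega$, and $F:=\xi-\partial_s^2u\in L^2(\Sigma\times(0,\delta))$.*

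*Proof.* Put $\xi_\varepsilon=\beta_\varepsilon(u_\varepsilon)$. Lemma 4 bounds $D^2u_\varepsilon$ and $\xi_\varepsilon$ in $L^2$ away from $\Gamma$. In the collar it bounds all second derivatives except $\partial_s^2u_\varepsilon$, and hence it bounds $F_\varepsilon=\xi_\varepsilon-\partial_s^2u_\varepsilon$.

Pass to a subsequence along which these quantities converge weakly, and along which $\partial_nu_\varepsilon\rightharpoonup\nu$ and $\beta_{\Gamma,\varepsilon}(u_{\varepsilon,\Gamma})\rightharpoonup\zeta$ in $L^2(\Sigma)$. Maximal monotonicity gives $\xi\in\beta(u)$ and $\zeta\in\beta_\Gamma(u_\Gamma)$. We obtain item 3, the bulk equation, $u_\Gamma\in L^2(0,T;H^2(\Gamma))$, and
$$\nu-\Delta_\Gamma u_\Gamma+\zeta=f_\Gamma.$$
The bound on $\int_\Sigma B_\varepsilon(u_\varepsilon)$ and the monotone convergence $B_\varepsilon\uparrow B$ give $B(u_\Gamma)\in L^1(\Sigma)$. Thus $G(u_\Gamma)\in L^1(\Sigma)$ and $u_\Gamma\in\overline{D(\beta)}$.

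On each normal segment, multiply $\xi_\varepsilon-\partial_s^2u_\varepsilon=F_\varepsilon$ by monotone approximations of $\operatorname{sign}u_\varepsilon$. This gives
$$\int_0^\delta|\xi_\varepsilon|\,ds\le|\partial_su_\varepsilon(0)|+|\partial_su_\varepsilon(\delta)|+\int_0^\delta|F_\varepsilon|\,ds.$$
The right side is bounded in $L^2(\Sigma)$, by Lemma 4 and the interior estimate. Therefore
$$h_\varepsilon:=\int_0^\delta|\xi_\varepsilon|\,ds+\sup_{0\le s\le\delta}|\partial_su_\varepsilon|$$
is bounded in $L^2(\Sigma)$. Use lower semicontinuity on $\Sigma\times(d,\delta)$ and let $d\to0$. It follows that $\xi$ and $\partial_s^2u$ lie in $L^2(\Sigma;L^1(0,\delta))$. This gives item 1 and $\partial_nu\in L^2(\Sigma)$.

It remains to identify $\eta=\nu-\partial_nu$. For $0<d<\delta$,
$$\mu^d_\varepsilon:=\int_0^d\xi_\varepsilon\,ds=\partial_nu_\varepsilon+\partial_su_\varepsilon(d)+\int_0^dF_\varepsilon\,ds\ \rightharpoonup\ \mu^d:=\nu+\partial_su(d)+\int_0^dF\,ds$$
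in $L^2(\Sigma)$. Also $\mu^d\to\eta$ in $L^2(\Sigma)$ as $d\to0$. For $k\in D(\beta)$, (5) gives
$$\mu^d_\varepsilon(u_{\varepsilon,\Gamma}-k)=\int_0^d\xi_\varepsilon(u_\varepsilon-k)\,ds+\int_0^d\xi_\varepsilon(u_{\varepsilon,\Gamma}-u_\varepsilon)\,ds\ge-d\big(B(k)+h_\varepsilon^2\big).$$
Integrate over any measurable subset of $\Sigma$, let $\varepsilon\to0$, and then let $d\to0$. We get $\eta(u_\Gamma-k)\ge0$ a.e. Taking countably many $k$ shows that $\eta\in\partial I_{\overline{D(\beta)}}(u_\Gamma)$. Set $\xi_\Gamma=\zeta+\eta$.

Green's formula gives (2) for smooth $v$. Every $v\in\mathcal V\cap L^\infty(\Omega)$ is a limit in $\mathcal V$ of uniformly bounded smooth functions, so (2) follows. ∎

## 5. Proof of Theorem 1

**Existence.** The pair $(\beta_\varepsilon,\beta_{\Gamma,\varepsilon})$ satisfies (D), since $|\beta_\varepsilon|\le\varepsilon^{-2}|\beta_{\Gamma,\varepsilon}|$. So [5, Theorem 2.3] gives a strong solution $(y_\varepsilon,w_\varepsilon)$ for this pair with viscosity $\tau+\varepsilon$. (The normalization $\pi(0)=\pi_\Gamma(0)=0$ in [5] is met by changing the sources.) Dropping the index, the chain rule [1, Lemme 3.3] gives
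$$\frac d{dt}E_\varepsilon(y)+\|\nabla w\|^2+(\tau+\varepsilon)\|\partial_ty\|^2+\|\partial_ty_\Gamma\|^2=\int_\Omega(g-\lambda\pi(y))\partial_ty+\int_\Gamma(g_\Gamma-\lambda_\Gamma\pi_\Gamma(y))\partial_ty_\Gamma.$$

The mean of $y$ is $m_0$, so $\|y\|_{\mathcal V}^2\le C(1+E_\varepsilon(y))$. Young's inequality handles the boundary integral, and also the bulk integral if $\tau>0$. If $\tau=0$, integrate $g\,\partial_ty$ by parts in time and use
$$\|\partial_ty\|_{(H^1)^*}\le\|\nabla w\|,\qquad\|\lambda\pi(y)\|_{H^1}\le C(1+\|y\|_{H^1}).$$
Gronwall's lemma then bounds $E_\varepsilon(y)$ in $L^\infty(0,T)$, and it bounds $\nabla w$, $\sqrt{\tau+\varepsilon}\,\partial_ty$ and $\partial_ty_\Gamma$ in $L^2$.

Choose $c>0$ with $m_0\pm c\in J$. By (5), $\beta_\varepsilon(r)(r-m_0)\ge c|\beta_\varepsilon(r)|-C$, and likewise for $\beta_{\Gamma,\varepsilon}$. Test (2) with $y-m_0$, so that the mean of $w$ drops out. This bounds $\|\beta_\varepsilon(y)\|_{L^1(\Omega)}+\|\beta_{\Gamma,\varepsilon}(y)\|_{L^1(\Gamma)}$ in $L^2(0,T)$. Testing with $1$ then bounds the mean of $w$ in $L^2(0,T)$.

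By the Aubin–Lions–Simon theorem [9], a subsequence of $(y_\varepsilon,y_{\varepsilon,\Gamma})$ converges in $C([0,T];L^2(\Omega)\times L^2(\Gamma))$. The right sides in (2) converge weakly in $L^2$ along a further subsequence. Proposition 5 gives a relaxed solution with all the properties listed there.

**Uniqueness.** Let $y,w$ denote the differences of two relaxed solutions. Let $\mathcal N$ be the inverse of the Neumann operator $-\Delta$ on functions of mean zero, and put $\|y\|_*=\|\nabla\mathcal Ny\|$. Test the difference of (2) with truncations of $y$, discard the monotone terms, and remove the truncation. Since $\int_\Omega wy=-\frac12\frac d{dt}\|y\|_*^2$, we obtain
$$\frac12\frac d{dt}\big(\|y\|_*^2+\tau\|y\|^2+\|y_\Gamma\|^2\big)+\mathfrak a(y,y)\le C\big(\|y\|^2+\|y_\Gamma\|^2\big).$$
As $\|y\|^2\le\|y\|_*\|\nabla y\|$, Gronwall's lemma gives $y=0$, and so $\nabla w=0$. Compactly supported test functions in (2) show that the difference of the $\xi$'s equals $w$. General test functions then show that the $\xi_\Gamma$'s agree. This proves (i).

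**Proof of (ii).** Write $\xi_\Gamma=\zeta+\eta$ as in Proposition 5. At a.e. point where $\eta>0$, we have $y_\Gamma=r^*:=\sup D(\beta)$, $B(r^*)<\infty$ and $r^*\in D(\beta_\Gamma)$. By (W), $r^*=\max D(\beta_\Gamma)$. So $\beta_\Gamma(r^*)$ is an upper half-line and contains $\zeta+\eta$. The case $\eta<0$ is symmetric.

**Proof of (iii).** By symmetry, let $r^*=\sup D(\beta)\in\operatorname{int}D(\beta_\Gamma)$ with $B(r^*)<\infty$. Take a cutoff $0\le\chi(s)\le1$, equal to $1$ near $0$ and supported in $\{s<\delta,\ U_{r^*}>0\}$. Put
$$y=y_0=\chi U_{r^*},\qquad\xi=\beta^\circ(y),\qquad w=0,$$
and let $\xi_\Gamma$ be a constant larger than $\max\beta_\Gamma(r^*)$. Then $\xi\in L^1(\Omega)$, while $-\Delta y+\xi$ and $\partial_ny$ are bounded. The equations in (1) therefore define admissible $g,g_\Gamma$ for which this is a relaxed solution. Since $\xi_\Gamma$ is unique and $\xi_\Gamma\notin\beta_\Gamma(r^*)$, there is no weak solution. ∎

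## 6. Sufficiency of (S)

Item 3 of Proposition 5 reduces the question to the normal segments.

**Lemma 6.** *Let $u\in W^{2,1}(0,\infty)$ vanish for large $s$, with $u(0)=r\ge0$. Let $\xi\in L^1(0,\infty)$ satisfy $\xi\in\beta(u)$ a.e. and $F=\xi-u''\in L^2(0,\infty)$. Then there is $\rho\in[0,r]$ such that*
$$\Psi(\rho)\le C\|F\|^2,\qquad\|\xi\|^2\le18\|F\|^2+2\Phi(\rho,r),$$
*where $C$ is an absolute constant.*

*Proof. Step 1: the region controlled by $F$.* Let $\bar s\ge0$ be the first point where $u=0$ or $u'\ge0$. Then $u'(\bar s)\beta_\varepsilon(u(\bar s))\ge0$. Testing the equation on $(\bar s,\infty)$ with $\beta_\varepsilon(u)$ and letting $\varepsilon\to0$ gives $\int_{\bar s}^\infty\beta^\circ(u)^2\le\|F\|^2$.

The graph $\beta$ is multivalued at only countably many points, and $u''=0$ a.e. on each level set of $u$. So a.e. either $\xi=\beta^\circ(u)$ or $\xi=F$. Hence $\int_{\bar s}^\infty\xi^2\le2\|F\|^2$.

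On $(0,\bar s)$, $u$ is positive and strictly decreasing, so $\xi$ is nonnegative and nonincreasing. Let $s_0$ maximize $\int_0^s(\xi-2|F|)$ over $s\in[0,\bar s]$. For a.e. $s\in(s_0,\bar s)$,
$$\xi(s)\le\frac1{s-s_0}\int_{s_0}^s\xi\le\frac2{s-s_0}\int_{s_0}^s|F|.$$
Hardy's inequality yields
$$\int_{s_0}^\infty\xi^2\le18\|F\|^2,\qquad\int_{s_0}^\infty|u''|^2\le C\|F\|^2.\tag{10}$$
If $s_0=0$, take $\rho=0$. From now on assume $s_0>0$.

*Step 2: the boundary layer.* Put $p=-u'$, $p_0=p(s_0)\ge0$, $r_0=u(s_0)$ and $I(s)=p_0+\int_s^{s_0}\xi$. For $s<s_0$, maximality gives $\int_s^{s_0}|F|\le\frac12\int_s^{s_0}\xi$. Hence $\frac12I\le p\le\frac32I$, and
$$B(u(s))-B(r_0)=\int_s^{s_0}\xi p\le\tfrac34\big(I(s)^2-p_0^2\big)\le4p(s)^2-p_0^2.$$
If $B(r_0)\le p_0^2$, set $\rho=0$. Otherwise choose $\rho\in(0,r_0]$ with $B(\rho)=B(r_0)-p_0^2$. In both cases $B(u)-B(\rho)\le4p^2$ on $(0,s_0)$. The substitution $k=u(s)$ gives $\int_0^{s_0}\xi^2\le2\Phi(\rho,r)$.

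*Step 3: the bound on $\Psi(\rho)$.* We may assume $\rho>0$. Let $s_1\ge s_0$ be the first point with $u(s_1)=\rho$. On $(s_0,s_1)$ we have $\xi\ge\beta^\circ(\rho)$. Put $H=\int_{s_0}^{s_1}(\xi+|u''|)$. Then $|u'|\le p_0+H$ on this interval, and the chain rule gives
$$p_0^2=B(r_0)-B(\rho)\le H(p_0+H).$$
Thus $p_0\le2H$ and $p_1:=|u'(s_1)|\le3H$. By (10),
$$\beta^\circ(\rho)\,p_1\le3\int_{s_0}^{s_1}\xi(\xi+|u''|)\le C\|F\|^2.\tag{11}$$

Taylor's formula gives $u(s_1+x)\ge\rho-x^2A(x)$, where $A(x)=\frac1x\big(p_1+\int_{s_1}^{s_1+x}|u''|\big)$. Suppose $m_\rho(x)>A(x)$. Then $\rho-x^2m_\rho(x)<u(s_1+x)$. Since $m_\rho(x)\in\beta(\rho-x^2m_\rho(x))$, monotonicity gives $m_\rho(x)\le\xi(s_1+x)$. So for a.e. $x>0$,
$$m_\rho(x)\le\min\Big\{\beta^\circ(\rho),\frac{p_1}x\Big\}+\frac1x\int_{s_1}^{s_1+x}|u''|+|\xi(s_1+x)|.$$
The first term has squared $L^2$ norm $2\beta^\circ(\rho)p_1$. Now (6), (10), (11) and Hardy's inequality give $\Psi(\rho)\le C\|F\|^2$. ∎

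**Lemma 7.** *If $z\in C([0,T];H^1(\Gamma))$ and $G(z)\in L^1(\Sigma)$, then $G_K(z^+)\in L^1(\Sigma)$ for every $K$.*

*Proof.* If $\sup J<\infty$, this follows from (4). Otherwise $G$ is finite on $[0,\infty)$.

Since $\Gamma$ is two-dimensional, there are $\mu,C_0>0$ such that $\|v\|\le C_0\|\nabla_\Gamma v\|_{L^1}$ whenever $|\{v\ne0\}|\le\mu$. The set $z([0,T])$ is compact in $H^1(\Gamma)$. So there is $L>0$ such that, for all $t$,
$$|\{z(t)>L\}|\le\mu,\qquad4C_0^2\int_{\{z(t)>L\}}|\nabla_\Gamma z|^2\le\frac1{2K}.$$

Fix $t$ and put $l_j=\inf\{l\ge L:|\{z>l\}|\le4^{-j}\mu\}$. Then $l_0=L$ and $|\{z>l_j\}|\le4^{-j}\mu$. If $l_j>L$, then also $|\{z\ge l_j\}|\ge4^{-j}\mu$. Apply the Sobolev inequality and Cauchy–Schwarz to $\min\{(z-l_j)^+,l_{j+1}-l_j\}$:
$$(l_{j+1}-l_j)^2\le4C_0^2\int_{\{l_j<z<l_{j+1}\}}|\nabla_\Gamma z|^2.$$
Thus $\sum_j(l_{j+1}-l_j)^2\le1/(2K)$.

Follow the chain $l_j,\dots,l_0$ by a fixed chain from $L$ to $0$ whose squared steps sum to at most $1/(2K)$. This gives $G_K(l_j)\le\sum_{i=1}^j2^{j-i}G(l_i)+C2^j$, with $C$ independent of $t$. Therefore
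$$\int_{\{z>L\}}G_K(z)\le\sum_{j\ge1}4^{1-j}\mu\,G_K(l_j)\le C+8\mu\sum_{i\ge1}4^{-i}G(l_i)\le C+C\int_\Gamma G(z).$$
The last step holds because, when $l_i>L$, the decreasing rearrangement of $G(z)$ is at least $G(l_i)$ on $(0,4^{-i}\mu)$. On $\{z\le L\}$ the function $G_K(z^+)$ is bounded. Integrate in $t$. ∎

**Proof of the first half of Theorem 2(i).** By uniqueness it suffices to treat the solution constructed in Section 5. Take a cutoff $0\le\chi(s)\le1$, equal to $1$ on $[0,\delta/2]$ and supported in $[0,\delta)$. Put $u=\chi y$. Let $\tilde\xi=\xi$ for $s<\delta/2$ and $\tilde\xi=\beta^\circ(u)$ otherwise. In the collar $|\tilde\xi|\le|\xi|$, so Proposition 5 gives $\tilde F=\tilde\xi-\partial_s^2u\in L^2(\Sigma\times(0,\infty))$.

By monotone convergence, (3) also holds at a finite endpoint $r=\sup J$. Lemma 6 and (3) give, at a.e. point of $\Sigma$ with $y_\Gamma\ge0$,
$$\int_0^{\delta/2}\xi^2\,ds\le C\int_0^\infty\tilde F^2\,ds+2K\,G_K(y_\Gamma).$$
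The regularity of $y_\Gamma$ implies $y_\Gamma\in C([0,T];H^1(\Gamma))$, so the right side is integrable by Lemma 7. Points with $y_\Gamma<0$ are handled by reflection. Together with the interior estimate, this gives $\xi\in L^2(Q)$. ∎

## 7. Necessity of (S)

Let $\tau>0$ and suppose (S) fails. After a reflection if necessary, (3) fails for every $K$. We first build a counterexample for a second-order system, which has a comparison principle, and then transfer it to (1).

### Step 1. An auxiliary system

For nonnegative $\varphi\in L^2(Q)$ and $\varphi_\Gamma\in L^2(\Sigma)$ consider
$$\tau\partial_tu-\Delta u+\xi=\varphi,\qquad\partial_tu_\Gamma+\partial_nu-\Delta_\Gamma u_\Gamma+\xi_\Gamma=\varphi_\Gamma,\qquad u(0)=0,\tag{12}$$
with $\xi\in\beta(u)$ and $\xi_\Gamma\in\tilde\beta_\Gamma(u_\Gamma)$.

With the nonlinearities $(\beta_\varepsilon,\beta_{\Gamma,\varepsilon})$, this is a forced gradient flow of $E_\varepsilon$. It has a solution $u_\varepsilon$ by [1, Théorème 3.6]. Linear elliptic regularity, as in the proof of [5, Theorem 4.1], gives $H^2$ regularity in $\Omega$ and on $\Gamma$. Testing with the negative part gives $u_\varepsilon\ge0$. The energy identity bounds $E_\varepsilon(u_\varepsilon)$ in $L^\infty(0,T)$ and both time derivatives in $L^2$. By compactness and Proposition 5, (12) has a solution $u\ge0$ with the properties listed there.

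Define
$$\mathcal Lv=\tau\partial_tv-\Delta v+\beta^\circ(v^+),\qquad\mathcal L_\Gamma v=\big(\partial_tv-\partial_sv-\Delta_\Gamma v+\beta_\Gamma^\circ(v^+)\big)\big|_{s=0}.$$

**Comparison principle.** *Let $Z\subset\Sigma$ be open and $0<d\le\delta$. Let $v,\partial_tv,\nabla v,D^2v$ be bounded on $Z\times[0,d)$, with $\sup v<\sup J$. Suppose that $\mathcal Lv\le\varphi$, that $\mathcal L_\Gamma v\le\varphi_\Gamma$, and that $v\le u$ outside a compact subset of $Z\times[0,d)$. Then $v\le u$ on $Z\times(0,d)$.*

Indeed, $z=(v-u)^+$, extended by zero, is a bounded admissible test function with $z(0)=0$. Where $z>0$ we have $v>u\ge0$, so $\beta^\circ(v)\ge\xi$ in the bulk and $\beta^\circ_\Gamma(v)\ge\xi_\Gamma$ on the boundary. Hence $\frac d{dt}(\tau\|z\|^2+\|z_\Gamma\|^2)\le0$.

### Step 2. Scales

In Steps 2–4, $K$ is large and constants are independent of $K$. Choose $\rho<r$ violating (3), and put
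$$R=\Phi(\rho,r)^{-1/4},\qquad R_i=2^{i/4}R.$$
There is a chain $r=\sigma_0\ge\dots\ge\sigma_N=0$, with steps $a_i=\sigma_i-\sigma_{i+1}$, such that
$$\sum_ia_i^2\le\frac1K,\qquad R^4\Psi(\rho)+\sum_{i=0}^NR_i^4G(\sigma_i)\le\frac1K.\tag{13}$$
In particular $2^NR^4=R_N^4\le1/K$. Cauchy–Schwarz gives $\sigma_i^2\le N-i$, so $r^2\le N\le\log_2R^{-4}$. With $\Lambda_i=(G(\sigma_i)+\sigma_i^2)^{1/2}$, it follows that
$$\sum_{i=0}^NR_i^4\Lambda_i^2\le\frac3K,\qquad(1+r)^2R\to0\quad\text{as }K\to\infty.\tag{14}$$

In a fixed chart of $\Gamma$ let $Z_i=\{|x'|<R_i,\ |t-T/2|<R_i^2\}$ for $-1\le i\le N$. Then $|Z_i|\asymp R_i^4$. For $-1\le i<N$ choose smooth $\omega_i:\Sigma\to[0,1]$, equal to $0$ on $Z_i$ and to $1$ outside a compact subset of $Z_{i+1}$, with
$$|\partial_t\omega_i|+|\nabla_\Gamma\omega_i|+|\nabla_\Gamma^2\omega_i|\le CR_i^{-2}.$$

### Step 3. Small sources raise the boundary value to $r$

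On $[0,\delta]$ put $V_i(s)=U_{\sigma_i}(s)-\sigma_is/\delta$. By Section 3,
$$V_i''\ge\beta^\circ(V_i^+),\qquad0\le-V_i'\le C\Lambda_i,\qquad V_i(\delta)<0,\qquad V_i-a_i\le V_{i+1},\qquad V_N\le0.$$
For $0\le i<N$ let $v_i=V_i-a_i\omega_i$ on $Z_{i+1}\times[0,\delta)$. Then
$$\mathcal Lv_i,\ \mathcal L_\Gamma v_i\le C(a_iR_i^{-2}+\Lambda_i).\tag{15}$$
Extend each right side by zero outside its domain. The maximum over $i$ of these functions has squared $L^2$ norm at most $C\sum_i(a_i^2+R_i^4\Lambda_i^2)\le C/K$, both in $Q$ and on $\Sigma$.

Suppose $\varphi,\varphi_\Gamma$ dominate this maximum. We claim that $u\ge V_i$ on $Z_i\times(0,\delta)$ for $0\le i\le N$. This holds for $i=N$. If it holds for $i+1$, then $v_i\le u$ where $\omega_i=1$, and also near $s=\delta$. Comparison gives $u\ge v_i$, which proves the claim for $i$. In particular,
$$u\ge V_0\quad\text{on }Z_0\times(0,\delta).\tag{16}$$

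### Step 4. Small sources create the layer $Y$

Take the profile $Y$ of Section 3, with $\epsilon$ so small that $\int_0^{s_*}\beta^\circ(Y)^2\ge\frac12R^{-4}$. Extend it to a $C^{1,1}$ function by
$$Y(s_*+x)=\rho-\epsilon x-2\int_0^x(x-k)\,m_\rho(k)\,dk\qquad(x>0).$$
Since $m_\rho$ is nonincreasing, $Y(s_*+x)<\rho-x^2m_\rho(x)$. Hence $\beta^\circ(Y^+(s_*+x))\le m_\rho(x)$. Put $\tilde m(s)=m_\rho(s-s_*)$ for $s>s_*$ and $\tilde m=0$ otherwise. Using (6), on $[0,1]$ we have
$$-Y''+\beta^\circ(Y^+)\le3\tilde m,\qquad|Y'|\le C\big(\Lambda_0+\Psi(\rho)^{1/2}\big).$$

On $Z_0\times[0,3R)$ define
$$v=Y(s)-r\big((s/R-1)^+\big)^2-(r-V_0(s))\,\omega_{-1}.$$
Here $0\le r-V_0\le2r+1$ and $V_0''\ge0$. Also $v\le Y\le r$, and $v=r$ at $s=0$. Therefore
$$\mathcal Lv\le C\big((1+r)R^{-2}+\Lambda_0+\Psi(\rho)^{1/2}+\tilde m(s)\big),\qquad\mathcal L_\Gamma v\le C\Lambda_0.\tag{17}$$
By (6), (13) and (14), the squared $L^2$ norms of these right sides on their domains are at most
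$$C\big((1+r)^2R+R^4\Lambda_0^2+R^4\Psi(\rho)\big),$$
which tends to $0$ as $K\to\infty$.

Where $\omega_{-1}=1$ we have $v\le V_0\le u$, by (16). For $s\ge2R$ we have $v\le0\le u$. So if the sources also dominate the right sides of (17), comparison gives
$$u\ge Y\quad\text{on }A_K:=Z_{-1}\times(0,R).$$
By (7), $\beta^\circ(Y(s))\le2r/s^2$ on $(0,s_*)$. Thus, for large $K$,
$$\int_0^R\beta^\circ(Y^+)^2\,ds\ge\tfrac12R^{-4}-\tfrac43r^2R^{-3}\ge\tfrac14R^{-4}.$$
Since $|Z_{-1}|\asymp R^4$, we conclude that
$$\int_{A_K}\beta^\circ(u)^2\ge c_0>0,\qquad\text{while }|A_K|\to0.\tag{18}$$

### Step 5. Summation and return to (1)

We have found nonnegative pairs $(\varphi^K,\varphi_\Gamma^K)\to0$ in $L^2(Q)\times L^2(\Sigma)$ such that (18) holds whenever the sources in (12) dominate them. Choose $K_j\to\infty$ so that their norms are summable, and take the sums as sources. Then (18) holds for every $K_j$. By absolute continuity of the integral, $\xi\notin L^2(Q)$. Away from $\Gamma$, both $\xi$ and $D^2u$ are square integrable.

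Fix $\psi\in C_c^\infty(\Omega)$ with $\int_\Omega\psi=1$. Take a cutoff $0\le\chi(s)\le1$, equal to $1$ for $s\le d/2$ and supported in $\{s<d\}$. Put
$$c(t)=\int_\Omega\chi u(t),\qquad y=\chi u-c(t)\psi.$$
Then $c\in H^1(0,T)$ and $|c|\le C\sqrt d$. For small $d$, the supports of $\chi$ and $\psi$ are disjoint, and $-c\psi$ takes values in a compact subset of $J$.

Let $\tilde\xi=\xi$ for $s<d/2$ and $\tilde\xi=\beta^\circ(y)$ elsewhere. Then $y(0)=0$, $y$ has mean zero, and both $\partial_ty$ and $-\Delta y+\tilde\xi$ lie in $L^2(Q)$. Set
$$w=-\mathcal N\partial_ty,\qquad g=\tau\partial_ty-\Delta y+\tilde\xi+\lambda\pi(y)-w,\qquad g_\Gamma=\varphi_\Gamma+\lambda_\Gamma\pi_\Gamma(y_\Gamma).$$
These data are admissible, and $(y,w,\tilde\xi,\xi_\Gamma)$ is a relaxed solution with $\tilde\xi\notin L^2(Q)$. By uniqueness, no relaxed solution for these data lies in $L^2(0,T;H^2(\Omega))$. This completes the proof of Theorem 2(i). ∎

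**Proof of Theorem 2(ii).** The inclusion $D(\beta_\Gamma)\subset\overline{D(\beta)}$ implies (W), so sufficiency follows from Theorems 1(ii) and 2(i).

Conversely, strong solvability for all data implies (W) and (S), by Theorems 1(iii) and 2(i). Suppose the inclusion fails, say $r^*=\sup D(\beta)\in\operatorname{int}D(\beta_\Gamma)$. By (W), $B(r)\to\infty$ as $r\uparrow r^*$. Cauchy–Schwarz gives
$$\Phi(0,r)=\tfrac{16}9\int_0^r\big|(B^{3/4})'\big|^2\ge\frac{B(r)^{3/2}}r.$$
But $G_K(r)\le C(1+B(r))$ by (4). This contradicts (3). ∎

## 8. Proof of Corollary 3

By symmetry consider $r\ge0$. By (8), inequality (3) holds if $\Psi\le CG_K$ for some $C$ and $K$.

**(a)** The hypothesis gives $\beta^\circ(k)^{3/2}\le C(G(k)+e^{Ck^2})$ a.e. For $K$ large, (4) yields
$$\Psi(r)\le CG_K(r)\int_0^r\frac{2^{-K(r-k)^2}}{\sqrt{r-k}}\,dk+C\sqrt r\,e^{Cr^2}\le CG_K(r).$$
For optimality, let $\vartheta>4/3$ and apply (c) with $p=\vartheta q$ and $q$ large. Then $|\beta^\circ|\le C(1+|\beta_\Gamma^\circ|^\vartheta)$, but (S) fails.

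**(b)** Hölder's inequality shows that $\Psi$ is bounded.

**(c)** Put $\alpha=(3p-1)/2$, $d=1-\rho$ and $\theta=(1-r)/d$. Fix $\rho_1$ close to $1$. For $\rho\ge\rho_1$, scaling gives
$$\Phi(\rho,r)\asymp d^{-\alpha}I(\theta),\qquad I(\theta)=\int_\theta^1x^{-2p}\Big(\int_x^1z^{-p}\,dz\Big)^{-1/2}dx.$$
It also gives $\Psi(\rho)\ge cd^{-\alpha}$, and $\Psi(\rho)\le Cd^{-\alpha}$ if $p>1/3$. Note that $I(0)<\infty$ exactly when $p<1/2$.

- If $p<1/2$, then $\Phi(\rho,r)\le C\Psi(\rho)$ for $\rho\ge\rho_1$. For $\rho<\rho_1$, (8) gives $\Phi(\rho,r)\le\Phi(\rho,\rho_1)+\Phi(\rho_1,1)\le C$. So (S) holds.
- If $p\ge1/2$ and $2q\ge\alpha$, then $\Psi\le CG$. So (S) holds.
- If $p\ge1/2$ and $2q<\alpha$, then $G(r)=o((1-r)^{-\alpha})$, because also $\alpha>\max\{0,p-1\}$. Suppose (3) held. Fixing $\theta$ and letting $d\to0$ would give $I(\theta)\le CK$ for every $\theta\in(0,1)$, contradicting $I(0)=\infty$. So (S) fails. ∎
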